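\documentclass[11pt,a4paper]{amsart}
\usepackage[centering,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,mathtools}
\usepackage[unicode]{hyperref}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\Sp}{\mathscr{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\hf}{\tfrac12}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator*{\Res}{Res}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}

\begin{document}

\title[Power Savings in Conductor-Dropping Regimes]{Power Savings for the Second Moment of Rankin--Selberg $L$-Functions in Conductor-Dropping Regimes}
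\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Humphries and Khan evaluated the second moment of $L(\frac12,f\otimes g)$ over Hecke cusp forms $f$ of the same weight $k$ as $g$, with error term $O(k(\log k)^{-1/2+\e})$. We obtain the error term $O(k^{11/12+\e})$ for every $g$ in almost every weight, and we show that the root mean square of the error term has order exactly $k^{1/2}$. For every $g$ without exception, we obtain a power saving for almost all weights of $f$ in a window around $k$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Results}

Let $\BB_k$ be an orthonormal basis of holomorphic Hecke cusp forms of even weight $k$ for $\SL_2(\Z)$. For $g\in\BB_k$ and $f\in\BB_\ell$, the analytic conductor of $L(\frac12,f\otimes g)$ has size $(k+\ell)^2(1+|k-\ell|)^2$, which collapses as $\ell$ approaches $k$. Moments in this regime are bound up with the subconvexity problem for $L(s,\ad g)$, a factor of $L(s,g\otimes g)$. We study the second moment
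\[
\MM(g,\ell)\coloneqq\sum_{f\in\BB_\ell}\frac{L(\frac12,f\otimes g)^2}{L(1,\ad f)}.
\]
Blomer \cite{Blo12} proved by period integrals that $\MM(g,k)\ll_\e k^{1+\e}$. Humphries and Khan \cite{HK25a} refined this to
\begin{equation}\label{eqn:HK}
\MM(g,k)=k\sum_{i=0}^3P_i(\log k)L^{(3-i)}(1,\ad g)+O_\e\left(k(\log k)^{-\frac12+\e}\right),
\end{equation}
with $P_i$ a polynomial of degree $i$. Their saving comes from weak subconvexity \cite{Sou10}, and they observe that a power saving appears to require subconvex bounds for $\ad g$ and its $\GL_2$ twists. Power savings are known when $g$ is fixed and the family is larger; see \cite{BH12,DJN26,WW26}.

In \eqref{eqn:P} we define a main term $\PP(g,\ell)$. It is the main term of \eqref{eqn:HK} when $\ell=k$, and in general it has the same shape, with polynomials depending on $\ell-k$. We write
\[
\EE(g,\ell)\coloneqq\MM(g,\ell)-\PP(g,\ell).
\]
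In all ranges below, $\MM(g,\ell)\gg k(\log k)^2$ by Lemma \ref{lem:lower}. Our first result shows that very few of the $\asymp K^2$ forms of weight about $K$ can fail to have a power-saving error term.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\e>0$, $K\geq2$, and $1\leq V\leq K^{1/12-\e}$. With at most $O_\e(V^{12}(\log K)^C)$ exceptions in total, the forms $g\in\BB_k$ with $K\leq k\leq2K$ satisfy
\[
\MM(g,\ell)=\PP(g,\ell)+O\left(\frac{k(1+|k-\ell|)^2}{V}\right)
\]
simultaneously for all even $\ell$ with $|k-\ell|\leq\sqrt k$.
\end{theorem}

Thus the exponent $-\frac12+\e$ in \eqref{eqn:HK} may be replaced by any $-A<0$ for all but $(\log K)^{O_A(1)}$ forms of weight at most $K$. Taking instead $V=K^\delta$ and summing over dyadic ranges, we find that most weights contain no exceptional form at all.

\begin{corollary}\label{cor:main}
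Fix $0<\delta<\frac1{12}$. For all but $O_\delta(K^{12\delta}(\log K)^C)$ even integers $k\leq K$, every $g\in\BB_k$ satisfies
\[
\sum_{f\in\BB_k}\frac{L(\frac12,f\otimes g)^2}{L(1,\ad f)}=k\sum_{i=0}^3P_i(\log k)L^{(3-i)}(1,\ad g)+O\left(k^{1-\delta}\right).
\]
\end{corollary}

We next determine the size of the error term in mean square.

\begin{theorem}\label{thm:variance}
For each fixed $j\in\Z$, there is a constant $c_j>0$ such that, as $K\to\infty$,
\[
\sum_{K\leq k\leq2K}\sum_{g\in\BB_k}\frac{\EE(g,k+2j)^2}{L(1,\ad g)}\sim c_jK^3.
\]
In particular, the error term in \eqref{eqn:HK} is $O_\e(k^{1/2+\e})$ for a set of forms $g$ of density one, and it is not $o(k^{1/2})$ uniformly in $g$.
\end{theorem}

Finally, no $g$ need be excluded if the weight of $f$ is allowed to move.

\begin{theorem}\label{thm:every}
The following hold for every $g\in\BB_k$.
\begin{enumerate}
\item If $w$ is a smooth function supported in $[-1,1]$ and $1\leq H\leq k^{2/5}$, then
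\[
\sum_{j\in\Z}w\left(\frac jH\right)\EE(g,k+2j)\ll_{w,\e}k^{1+\e}H^{\frac12}.
\]
\item For all but $O(k^{0.494})$ of the even integers $\ell$ with $|k-\ell|\leq k^{0.498}$,
\[
\MM(g,\ell)=\PP(g,\ell)+O\left(k^{1-\frac1{400}}\right).
\]
\end{enumerate}
\end{theorem}

Part (1) saves a power as soon as $H$ is any fixed power of $k$. Part (2) concerns single weights, where the family has size about $k$ and $L(\frac12,f\otimes g)^2$ has conductor nearly $k^6$.

As in \cite{MV10,Blo12,HK25a}, we expand a product of four automorphic forms in two ways. We use Eisenstein series of weight $\ell-k$, in the spirit of the test vectors of Bernstein and Reznikov \cite{BR10}, and the gap in the spectrum above the holomorphic forms then isolates the weight $\ell$. The squared modulus of this Eisenstein series is a polynomial in the Laplacian applied to its counterpart of weight $0$. (Relations of this kind among weight vectors are familiar from the bootstrap for hyperbolic surfaces \cite{KMP24}.) The error terms for the various $\ell$ are therefore essentially the Fourier coefficients of a single function. This leads to Theorem \ref{thm:every}, whose second part also uses the $L^4$-norm bound of Blomer, Khan, and Young \cite{BKY13}.

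For Theorem \ref{thm:main}, we count large values of $L(\frac12,\ad g\otimes\phi)$ by the duality method of Duke and Kowalski \cite{DK00}. That subconvexity and quantum unique ergodicity with a power saving hold outside a sparse set is a known principle, usually obtained from zero-density estimates \cite{TZ21,HT25}. Working directly with central values gives the exponent $12$ and only a logarithmic loss. Theorem \ref{thm:variance} rests on the quantum variance theorem of Luo and Sarnak \cite{LS04}, which we extend to an observable that is unbounded at the cusp.

\subsection{Limitations}

One expects that $\EE(g,k)\ll_\e k^{1/2+\e}$ for every $g$. By Theorem \ref{thm:identity}, this follows from the generalised Lindel\"of hypothesis, and by Theorem \ref{thm:variance} the exponent would be optimal. We do not prove a power saving for every $g$ when $\ell=k$. For the possible exceptional forms in Theorem \ref{thm:main}, we have no improvement on \eqref{eqn:HK}.

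\section{An Identity for Moments of \texorpdfstring{$L$}{L}-Functions}

Throughout, $k$ is sufficiently large. Let $\Gamma\coloneqq\SL_2(\Z)$ and $X\coloneqq\Gamma\backslash\mathbb H$, with measure $y^{-2}\,dx\,dy$ and Laplacian $\Delta\coloneqq y^2(\partial_x^2+\partial_y^2)$. For $g\in\BB_k$, put $G\coloneqq y^{k/2}g$ and $\mu_g(\psi)\coloneqq\langle\psi,|G|^2\rangle$. The normalisation $\|G\|_2=1$ lets us write
\begin{equation}\label{eqn:Fourier}
g(z)=\rho_g\sum_{n=1}^\infty\lambda_g(n)(4\pi n)^{\frac{k-1}2}e(nz),\qquad\rho_g^2=\frac{2\pi^2}{\Gamma(k)L(1,\ad g)}.
\end{equation}
Recall that $k^{-\e}\ll_\e L(1,\ad g)\ll_\e k^\e$.

Let $\Sp$ consist of an orthonormal basis of even Hecke--Maa\ss{} cusp forms together with the Eisenstein series $E(\cdot,\frac12+it)$, $t\in\R$. The measure $d\phi$ on $\Sp$ is counting measure on the former and $dt/4\pi$ on the latter. We write $t_\phi$ for the spectral parameter and $T_\phi\coloneqq1+|t_\phi|$. An Eisenstein series has Satake parameters $p^{\pm it}$, so that in this case
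\[
L(\hf,\phi)=|\zeta(\hf+it)|^2,\qquad L(\hf,\ad g\otimes\phi)=|L(\hf+it,\ad g)|^2.
\]
In all cases $L(\frac12,\phi)\geq0$ \cite{KS93}.

Define a symmetric difference operator on sequences indexed by $\Z$ by
\[
(Dx)_j\coloneqq(j+\hf)^2(x_{j+1}-x_j)+(j-\hf)^2(x_{j-1}-x_j).
\]
There are unique polynomials $p_j(\lambda)$ with $p_0=1$, $p_{-j}=p_j$, and $Dp=-\lambda p$. (They are rescaled Wilson polynomials with all four parameters $\frac14$, though we do not use this.) Our spectral weights are
\begin{equation}\label{eqn:beta}
\beta_j(t)\coloneqq\frac1{\sqrt\pi}\left|\Gamma\left(\frac14+\frac{it}2\right)\right|^2p_j\left(\frac14+t^2\right).
\end{equation}
Let $b\coloneqq\gamma_0-\log4\pi$, with $\gamma_0$ Euler's constant, and let $\Xi(s)\coloneqq2s^{-3}+2bs^{-2}+b^2s^{-1}+b_0$, where the absolute constant $b_0$ is fixed in Section \ref{sec:second}. The main term is
\begin{equation}\label{eqn:P}
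\PP(g,k+2j)\coloneqq\frac k{2\pi^2}\Res_{s=0}\ \Xi(s)\,p_j(-s-s^2)\left(\frac k{4\pi}\right)^s\frac{\zeta(1+s)L(1+s,\ad g)}{\zeta(2+2s)}.
\end{equation}

\begin{theorem}\label{thm:identity}
Let $g\in\BB_k$. There are numbers $I_j\geq0$ and a function $a_g$ on $\Sp$, independent of $j$, such that for $|j|\leq2\sqrt k$,
\begin{gather}
\MM(g,k+2j)=I_j+O\left(\frac{1+j^2}k(I_j+I_{j-1})\right),\label{eqn:first}\\
I_j=\PP(g,k+2j)+\RR_j(g)+O_\e(k^\e),\qquad\RR_j(g)\coloneqq\int_\Sp a_g(\phi)\beta_j(t_\phi)\,d\phi.\label{eqn:second}
\end{gather}
Moreover, $\PP(g,k+2j)\ll_\e k^{1+\e}$, and
\begin{align}
a_g(\phi)&\ll_\e k^{1+\e}T_\phi^{-\frac12+\e}L(\hf,\phi)^2|\mu_g(\phi)|,\label{eqn:a1}\\
a_g(\phi)&\ll_\e k^{\frac12}T_\phi^{-\frac12+\e}L(\hf,\phi)^{\frac52}|L(\hf,\ad g\otimes\phi)|^{\frac12}.\label{eqn:a2}
\end{align}
\end{theorem}

It follows that for $|j|\leq\sqrt k$,
\begin{equation}\label{eqn:ER}
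\EE(g,k+2j)=\RR_j(g)+O_\e\left((1+j^2)\left(k^\e+\frac{|\RR_j(g)|+|\RR_{j-1}(g)|}k\right)\right).
\end{equation}
Inserting the convexity bounds into \eqref{eqn:a2} also gives
\begin{equation}\label{eqn:a3}
a_g(\phi)\ll_\e k^{1+\e}T_\phi^2.
\end{equation}

\subsection{The First Spectral Expansion}

On functions of weight $\kappa$, we use the raising and lowering operators
\[
\mathsf R\coloneqq iy\partial_x+y\partial_y+\frac\kappa2,\qquad\mathsf L\coloneqq-iy\partial_x+y\partial_y-\frac\kappa2;
\]
see \cite[Section 4]{DFI02}, where the sign of $\mathsf L$ is reversed. They obey the Leibniz rule, $\mathsf LG=0$, and $\mathsf{LR}=\Delta$ in weight $0$. The Eisenstein series of weight $2j$,
\[
E_j(z,s)\coloneqq\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\left(\frac{cz+d}{|cz+d|}\right)^{-2j}\Im(\gamma z)^s,
\]
satisfies $\mathsf RE_j=(s+j)E_{j+1}$ and $\mathsf LE_j=(s-j)E_{j-1}$, and $E_0=E$. Let $\xi(s)\coloneqq\pi^{-s/2}\Gamma(\frac s2)\zeta(s)$, and let $U_j$ be the value of $\xi(2s)E_j(\cdot,s)$ at $s=\frac12$. Then $U_{-j}=\overline{U_j}$ and
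\begin{equation}\label{eqn:ladder}
\mathsf RU_j=(\hf+j)U_{j+1},\qquad\mathsf LU_j=(\hf-j)U_{j-1}.
\end{equation}
We take $I_j\coloneqq\pi^{-3}kL(1,\ad g)\|GU_j\|_2^2$.

\begin{proof}[Proof of \eqref{eqn:first}]
Let $\ell=k+2j$, $f\in\BB_\ell$, and $F=y^{\ell/2}f$. Unfolding with \eqref{eqn:Fourier} gives
\begin{equation}\label{eqn:unfold}
\langle GE_j(\cdot,s),F\rangle=\rho_f\rho_g(4\pi)^{-s}\Gamma(s+k+j-1)\frac{L(s,f\otimes g)}{\zeta(2s)}.
\end{equation}
Multiply by $\xi(2s)$, continue to $s=\frac12$, and sum the squares over $f$. If $\Pi$ is the orthogonal projection onto the span of the functions $F$, we obtain
\[
\MM(g,\ell)=\frac{\Gamma(k)\Gamma(k+2j)}{\pi^3\Gamma(k+j-\frac12)^2}L(1,\ad g)\|\Pi(GU_j)\|_2^2.
\]
By Stirling's formula, $\Gamma(k)\Gamma(k+2j)\Gamma(k+j-\frac12)^{-2}=k+O(1+j^2)$.

On square-integrable functions of weight $\ell$, the operator $\mathsf L^\ast\mathsf L=-\mathsf{RL}$ acts on raised holomorphic forms of weight $m\leq\ell$ by $\frac\ell2(\frac\ell2-1)-\frac m2(\frac m2-1)$. It is at least $\frac\ell2(\frac\ell2-1)$ on the rest of the spectrum. It is therefore at least $\ell-2$ on the kernel of $\Pi$. As $\mathsf L(GU_j)=(\frac12-j)GU_{j-1}$,
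\[
0\leq\|GU_j\|_2^2-\|\Pi(GU_j)\|_2^2\leq\frac{(j-\frac12)^2}{\ell-2}\|GU_{j-1}\|_2^2.\qedhere
\]
\end{proof}

\subsection{The Second Spectral Expansion}\label{sec:second}

\begin{lemma}\label{lem:poly}
We have $|U_j|^2=p_j(-\Delta)U_0^2$ for all $j\in\Z$.
\end{lemma}

\begin{proof}
By \eqref{eqn:ladder},
\begin{align*}
\Delta|U_j|^2&=\mathsf L\left((\hf+j)U_{j+1}U_{-j}+(\hf-j)U_jU_{1-j}\right)\\
&=(j+\hf)^2(|U_{j+1}|^2-|U_j|^2)+(j-\hf)^2(|U_{j-1}|^2-|U_j|^2).
\end{align*}
Since $|U_{-j}|=|U_j|$, the claim follows by induction on $|j|$.
\end{proof}

The constant term of $U_0$ is $\sqrt y(\log y+b)$, and $\Res_{s=0}\Xi(s)y^{1+s}=y(\log y+b)^2$. Hence, as $y\to\infty$, the function
\[
\Psi\coloneqq U_0^2-\Res_{s=0}\Xi(s)E(\cdot,1+s)
\]
is a cubic polynomial in $\log y$ plus a term that decays exponentially with all of its derivatives. The constant $b_0$ contributes $-3b_0/\pi$ to $\Psi$, and we choose it so that $\langle\Psi,1\rangle=0$. The function $\Psi_j\coloneqq p_j(-\Delta)\Psi$ has the same shape at the cusp, and it has mean zero by Green's formula.

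\begin{proof}[Completion of the proof of Theorem \ref{thm:identity}]
The case $f=g$ of \eqref{eqn:unfold} reads
\begin{equation}\label{eqn:muE}
L(1,\ad g)\mu_g(E(\cdot,s))=2\pi^2(4\pi)^{-s}\frac{\Gamma(k-1+s)}{\Gamma(k)}\frac{\zeta(s)L(s,\ad g)}{\zeta(2s)}.
\end{equation}
By Lemma \ref{lem:poly}, $I_j$ is thus the sum of
\begin{equation}\label{eqn:Rmu}
\pi^{-3}kL(1,\ad g)\mu_g(\Psi_j)
\end{equation}
and the expression \eqref{eqn:P} with $k^s$ replaced by $\Gamma(k+s)/\Gamma(k)$.

We evaluate the residue on the circle $|s|=1/\log k$. There $\Gamma(k+s)/\Gamma(k)=k^s(1+O(1/k))$, and $L(1+s,\ad g)\ll_\e k^\e$ by convexity. Summing the recurrence for $p_j$ gives, for $j\geq0$,
\[
2(j+\hf)^2(p_{j+1}-p_j)=-\lambda\sum_{|i|\leq j}p_i,\qquad\text{whence}\qquad|p_j(\lambda)|\leq\prod_{0\leq i<j}\left(1+\frac{|\lambda|}{i+\frac12}\right).
\]
So $p_j(-s-s^2)\ll1$ on the circle. Therefore $\PP(g,k+2j)\ll_\e k^{1+\e}$, and replacing the gamma quotient by $k^s$ costs $O_\e(k^\e)$.

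The function $\Psi_j$ is even, square-integrable, and of mean zero, and Green's formula gives $\langle\Psi_j,\phi\rangle=p_j(\frac14+t_\phi^2)\langle\Psi,\phi\rangle$ for $\phi\in\Sp$. By Parseval's identity, \eqref{eqn:Rmu} equals $\RR_j(g)$ with
\[
a_g(\phi)\coloneqq\frac{kL(1,\ad g)\langle\Psi,\phi\rangle\mu_g(\phi)}{\pi^3\beta_0(t_\phi)}.
\]
This proves \eqref{eqn:second}.

Let $\mathcal L(\phi)$ be $L(1,\ad\phi)$ if $\phi$ is cuspidal and $|\zeta(1+2it_\phi)|^2$ otherwise, so that $\mathcal L(\phi)\gg_\e T_\phi^{-\e}$ \cite{HL94}. The series $E(\cdot,1+s)$ is orthogonal to $\phi$, in Zagier's regularised sense if $\phi$ is Eisenstein. The Rankin--Selberg method and its regularised form \cite[pp.~428--430]{Zag82} therefore give
\begin{equation}\label{eqn:Psiphi}
|\langle\Psi,\phi\rangle|\asymp\frac{|\Gamma(\frac14+\frac{it_\phi}2)|^4}{|\Gamma(\frac12+it_\phi)|}\frac{L(\frac12,\phi)^2}{\mathcal L(\phi)^{1/2}}\asymp\frac{\beta_0(t_\phi)}{T_\phi^{1/2}}\frac{L(\frac12,\phi)^2}{\mathcal L(\phi)^{1/2}}.
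\end{equation}
This yields \eqref{eqn:a1}. Watson's formula \cite{Wat02}, or \eqref{eqn:muE} in the Eisenstein case, gives
\[
|\mu_g(\phi)|^2\ll\frac{|\Gamma(k-\frac12+it_\phi)|^2}{\Gamma(k)^2}\frac{|L(\frac12,\ad g\otimes\phi)|L(\frac12,\phi)}{L(1,\ad g)^2\mathcal L(\phi)}.
\]
(These inner products are also computed in \cite[Section 2.2]{HK25a}.) The gamma quotient is $O(1/k)$, and \eqref{eqn:a2} follows.
\end{proof}

\section{Bounds for Moments of \texorpdfstring{$L$}{L}-Functions}

\subsection{The Size of the Weight Functions}

Let $\theta=\theta(r)\coloneqq2\arctan e^r\in(0,\pi)$, so that $\theta'=\sin\theta=1/\cosh r$ and $\cos\theta=-\tanh r$.

\begin{lemma}\label{lem:integral}
For $t\in\R$, there is a function $v_t(r)=\cos tr+O(\frac{1+|r|}{1+|t|})$ such that for all $j\in\Z$,
\[
\beta_j(t)=\int_{-\infty}^\infty\frac{v_t(r)}{\sqrt{\cosh r}}e^{2ij\theta(r)}\,dr.
\]
\end{lemma}

\begin{proof}
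Let $\lambda=\frac14+t^2$ and $u(r)={}_2F_1(\frac14+\frac{it}2,\frac14-\frac{it}2;\frac12;-\sinh^2r)$. This is the even solution of $u''+u'\tanh r=-\lambda u$ with $u(0)=1$. The function $v_t\coloneqq u\sqrt{\cosh r}$ satisfies $v_t''+t^2v_t=v_t/(4\cosh^2r)$, so
\[
v_t(r)=\cos tr+\int_0^r\frac{\sin t(r-x)}t\frac{v_t(x)}{4\cosh^2x}\,dx.
\]
Gr\"onwall's inequality gives $v_t(r)\ll1+|r|$, and reinserting this gives the stated approximation.

Let $e_j\coloneqq e^{2ij\theta}$. With primes denoting derivatives in $r$,
\[
e_j''-(e_j\tanh r)'=\sin\theta\,\frac{d^2}{d\theta^2}\left(e^{2ij\theta}\sin\theta\right)=(De)_j.
\]
Integration by parts now shows that $x_j\coloneqq\int ue_j\,dr$ satisfies $Dx=-\lambda x$. Also $x_{-j}=x_j$, since $u$ is even. Thus $x_j=p_j(\lambda)x_0$. Finally, by \cite[7.512.10]{GR15},
\[
x_0=\int_0^\infty\frac{{}_2F_1(\frac14+\frac{it}2,\frac14-\frac{it}2;\frac12;-x)}{\sqrt{x(1+x)}}\,dx=\frac{|\Gamma(\frac14+\frac{it}2)|^2}{\sqrt\pi}.\qedhere
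\]
\end{proof}

For $n\geq1$, let $\Sp_n\coloneqq\{\phi\in\Sp:n-1\leq|t_\phi|<n\}$.

\begin{lemma}\label{lem:weights}
\leavevmode
\begin{enumerate}
\item We have $\beta_j(t)\ll1$, and $\beta_j(t)\ll e^{-|t|/3}$ if $|t|\geq8|j|$.
\item For $w\in C_c^\infty(\R)$, $H\geq1$, and $A\geq0$,
\[
\sum_{j\in\Z}w\left(\frac jH\right)\beta_j(t)\ll_{w,A}\frac{H^{1/2}\log2H}{(1+|t|)^A}.
\]
\item Let $J\geq2$, let $a$ be supported on $\bigcup_{n\leq J}\Sp_n$, and let $A_n\coloneqq\int_{\Sp_n}|a|\,d\phi$. Then
\[
\sum_{|j|\leq J}\left|\int_\Sp a(\phi)\beta_j(t_\phi)\,d\phi\right|^2\ll(\log J)^3\sum_{n\leq J}A_n^2.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first bound is immediate from Lemma \ref{lem:integral}. For $\lambda>0$, the recurrence gives
\[
|p_j(\lambda)|\leq\prod_{0\leq i<|j|}\left(3+\frac\lambda{(i+\frac12)^2}\right)\leq16^{|j|}\prod_{i=0}^\infty\left(1+\frac\lambda{16(i+\frac12)^2}\right)=16^{|j|}\cosh\frac{\pi\sqrt\lambda}4.
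\]
Hence $\beta_j(t)\ll16^{|j|}e^{-\pi|t|/4}$ by \eqref{eqn:beta}, which implies the second bound.

(2) Poisson summation gives $\sum_jw(j/H)e^{2ij\theta}\ll_wH(1+H\sin\theta)^{-2}$. By Lemma \ref{lem:integral}, our sum is
\[
\ll_wH\int_0^\infty\frac{(1+r)e^{-r/2}}{(1+He^{-r})^2}\,dr\ll H^{\frac12}\log2H.
\]
The operator $D$ sends $w(j/H)$ to $w_1(j/H)$, where the support and all derivatives of $w_1$ are bounded uniformly in $H\geq1$. As $D$ is symmetric and $D\beta=-(\frac14+t^2)\beta$, iterating gives any power of decay in $t$.

(3) Let $v(r)\coloneqq\int_\Sp a(\phi)v_{t_\phi}(r)\,d\phi$ and $r_0\coloneqq2\log J$, and apply Lemma \ref{lem:integral}. The range $|r|>r_0$ contributes $O(r_0J^{-1}\sum_nA_n)$ for each $j$, which is acceptable by the Cauchy--Schwarz inequality. By Bessel's inequality in the variable $\theta$, the range $|r|\leq r_0$ contributes $O(\int_{-r_0}^{r_0}|v(r)|^2\,dr)$ to the sum over $j$. In this range,
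\[
v(r)=\int_\Sp a(\phi)\cos(t_\phi r)\,d\phi+O\left(r_0\sum_n\frac{A_n}n\right).
\]
The square of the error term is $O(r_0^2\sum_nA_n^2)$. The first term has mean square $O(\sum_nA_n^2)$ on each unit interval, as one sees by majorising the interval by a Fej\'er kernel and opening the square.
\end{proof}

\subsection{The Size of Moments of \texorpdfstring{$L$}{L}-Functions}

We first record that the error terms in our theorems are to be compared with a quantity of size at least $k$.

\begin{lemma}\label{lem:lower}
For $g\in\BB_k$ and $|j|\leq\sqrt k$, we have $\MM(g,k+2j)\gg k(\log k)^2$.
\end{lemma}

\begin{proof}
For $f\in\BB_\ell$ with $\ell=k+2j$, the functional equation gives $L(\frac12,f\otimes g)=2\sum_n\lambda_f(n)\lambda_g(n)n^{-1/2}W(n)$, where
\[
W(n)=\frac1{2\pi i}\int_{(2)}\zeta(1+2s)\frac{\Gamma(s+k+j-\frac12)\Gamma(s+|j|+\frac12)}{\Gamma(k+j-\frac12)\Gamma(|j|+\frac12)}\frac{(1-4s^2)e^{s^2}}{(4\pi^2n)^s}\,\frac{ds}s.
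\]
Shifting the contour shows that the terms $n>k^{7/4}$ are negligible and that $W(1)=\frac12\log(k(1+|j|))+O(1)$. We use the Petersson formula
\begin{equation}\label{eqn:Petersson}
\frac{2\pi^2}{\ell-1}\sum_{f\in\BB_\ell}\frac{\lambda_f(m)\lambda_f(n)}{L(1,\ad f)}=\delta_{m,n}+2\pi i^\ell\sum_{c=1}^\infty\frac{S(m,n;c)}cJ_{\ell-1}\left(\frac{4\pi\sqrt{mn}}c\right).
\end{equation}
The sum over $c$ is exponentially small when $mn\leq k^{7/4}$. The weights on the left therefore have total mass $1+o(1)$, and the weighted first moment of $L(\frac12,f\otimes g)$ is $2W(1)+o(1)$. The Cauchy--Schwarz inequality completes the proof.
\end{proof}

Ivi\'c's cubic moment bound \cite{Ivi01}, the Weyl law, and the Weyl bound for $\zeta(s)$ give
\begin{equation}\label{eqn:cubic}
\int_{\Sp_n}\left(1+L(\hf,\phi)^3\right)d\phi\ll_\e n^{1+\e}.
\end{equation}
For the next two results, $\GG$ is a set of forms $g\in\BB_k$, with $k$ allowed to vary in $[K,2K]$, such that $|\GG|\leq K^{1-\e}$ for some fixed $\e>0$.

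\begin{lemma}\label{lem:sieve}
For $N\geq1$ and complex numbers $b_m$ supported on squarefree $m\in[N,2N]$,
\[
\sum_{g\in\GG}\left|\sum_mb_m\lambda_g(m^2)\right|^2\ll_\e(N+K^6)(\log2N)^8\sum_m|b_m|^2.
\]
\end{lemma}

\begin{proof}
Fix a smooth nonnegative majorant $W$ of the indicator of $[1,2]$, supported in $[\frac12,3]$. By duality, it suffices to bound the operator norm of the matrix
\[
S(g,g')\coloneqq\sum_{m\text{ squarefree}}\lambda_g(m^2)\lambda_{g'}(m^2)W\left(\frac mN\right).
\]
Deligne's bound $|\lambda_g(p^2)|\leq3$ gives $S(g,g)\ll N(\log2N)^8$.

Let $g\neq g'$ have weights $k,k'$. As both have level $1$, their adjoint lifts are cuspidal \cite{GJ78} and distinct \cite[Appendix]{DK00}. So $L(s,\ad g\otimes\ad g')$ is entire. Its gamma factor is
\[
\Gamma_{\R}(s)\Gamma_{\mathbb C}(s+k-1)\Gamma_{\mathbb C}(s+k'-1)\Gamma_{\mathbb C}(s+k+k'-2)\Gamma_{\mathbb C}(s+|k-k'|),
\]
so its analytic conductor is $O(K^8)$. The Dirichlet series underlying $S(g,g')$ is this $L$-function times an Euler product $\prod_p(1+O(p^{-2\Re(s)}))$. Mellin inversion on $\Re(s)=\frac12+\eta$ and the convexity bound give $S(g,g')\ll_\eta K^{2+\eta}N^{1/2+\eta}$. For $\eta=\e/7$, the off-diagonal row sums are thus $\ll K^{3-6\eta}N^{1/2+\eta}\leq N+K^6$.
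\end{proof}

\begin{proposition}\label{prop:sixth}
There is an absolute constant $C$ such that for $\phi\in\Sp$ with $T\coloneqq T_\phi\leq K$,
\[
\sum_{g\in\GG}|L(\hf,\ad g\otimes\phi)|^6\ll_\e K^6T^4(\log K)^C.
\]
\end{proposition}

\begin{proof}
Write $L(s,\ad g\otimes\phi)^3=\sum_nc_g(n)n^{-s}$, and let $N_0\coloneqq K^6T^3$ and $\sigma_0\coloneqq1/\log K$. The function $L(s,\ad g\otimes\phi)$ is entire and self-dual, with gamma factor
\[
\gamma(s)=\prod_\pm\Gamma_{\R}(s+1\pm it_\phi)\Gamma_{\mathbb C}(s+k-1\pm it_\phi).
\]
Its functional equation gives
\begin{equation}\label{eqn:afe}
|L(\hf,\ad g\otimes\phi)|^3\leq\left|\sum_{n=1}^\infty\frac{c_g(n)}{\sqrt n}\int_{(2)}\frac{\gamma(\frac12+s)^3}{\gamma(\frac12)^3}\frac{e^{s^2}}{n^s}\,\frac{ds}s\right|.
\end{equation}
For $0\leq\Re(s)\leq2$, the gamma quotient is $\ll N_0^{\Re(s)}e^{O(|s|)}$ by Stirling's formula.

Factor $n=dm$ with $d$ squarefull, $m$ squarefree, and $(d,m)=1$. Then
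\[
c_g(n)=c_g(d)\,3^{\omega(m)}\lambda_\phi(m)\lambda_g(m^2).
\]
Let $M_p$ be the larger modulus of the two Satake parameters of $\phi$ at $p$. We have $M_p\leq1+|\lambda_\phi(p)|$, and $M_p\leq p^{7/64}$ by \cite[Appendix 2]{Kim03}. By Deligne's bound, $|c_g(d)|\leq c(d)$, where $\sum_dc(d)d^{-s}=\prod_p(1-M_pp^{-s})^{-18}$. Since $3(\frac12-\frac7{64})>1$, both
\[
Z_1\coloneqq\sum_{d\text{ squarefull}}\frac{c(d)}{d^{1/2+\sigma_0}}\qquad\text{and}\qquad Z_2\coloneqq\sum_{m\text{ squarefree}}\frac{9^{\omega(m)}\lambda_\phi(m)^2}{m^{1+\sigma_0}}
\]
are at most $\exp(O(\sum_p(1+\lambda_\phi(p)^2)p^{-1-\sigma_0}))$. For every $\eta>0$, we have
\[
\prod_p\left(1+\frac{\lambda_\phi(p)^2}{p^{1+\sigma_0}}\right)\ll_\eta T^\eta(\log K)^4.
\]
This is clear for Eisenstein series, and for cusp forms it follows from Iwaniec's bound $\sum_{n\leq x}\lambda_\phi(n)^2\ll_\eta xT^\eta$ \cite{Iwa92}. As $\lambda_\phi(p)^2/p\ll1$, a small absolute choice of $\eta$ gives $Z_1^2Z_2\ll T(\log K)^{O(1)}$.

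Now fix $d$ and restrict $m$ to a dyadic interval $[N,2N)$ in \eqref{eqn:afe}. Move the contour to $\Re(s)=\sigma$, where $\sigma=\sigma_0$ if $N\leq N_0$ and $\sigma=2$ otherwise. Bound $c_g(d)$ and the gamma quotient as above. Minkowski's inequality and Lemma \ref{lem:sieve} show that the $\ell^2(\GG)$-norm of this piece is
\[
\ll_\e\frac{c(d)}{d^{1/2+\sigma_0}}(\log K)\left(\frac{N_0}N\right)^\sigma(N+K^6)^{\frac12}(\log2N)^4\left(N^{\sigma_0}Z_2\right)^{\frac12}.
\]
Summing over $d$ and dyadic $N$ gives $O_\e(Z_1Z_2^{1/2}N_0^{1/2}(\log K)^6)$. Squaring completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $K$ is large in terms of $\e$. Let
\[
Q(g)\coloneqq\frac1k\int_{T_\phi\leq K}\frac{|a_g(\phi)|}{T_\phi^2}\,d\phi.
\]
Lemma \ref{lem:weights} (1) gives $T_\phi^2\beta_j(t_\phi)\ll1+j^2$. With \eqref{eqn:a3}, it also shows that the range $T_\phi>K$ contributes $O(1)$ to $\RR_j(g)$ when $|j|\leq\sqrt k$. Hence $\RR_j(g)\ll(1+j^2)kQ(g)+1$. By \eqref{eqn:ER}, the asserted asymptotic formula holds for every $g$ with $Q(g)\leq1/V$.

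For any set $\GG$ as above, Minkowski's inequality, \eqref{eqn:a2}, and Proposition \ref{prop:sixth} give
\[
\left(\sum_{g\in\GG}Q(g)^{12}\right)^{\frac1{12}}\ll_\e(\log K)^{\frac C{12}}\int_\Sp T_\phi^{-\frac52+\frac13+\frac1{100}}L(\hf,\phi)^{\frac52}\,d\phi.
\]
The integral converges by \eqref{eqn:cubic}. So if $Q(g)>1/V$ for all $g\in\GG$, then
\[
|\GG|\ll_\e V^{12}(\log K)^C\leq K^{1-12\e}(\log K)^C.
\]
In particular, no such $\GG$ has $\lfloor K^{1-\e}\rfloor$ elements. We may therefore take $\GG$ to be the set of all $g$ with $Q(g)>1/V$.
\end{proof}

\subsection{Varying the Weight of the Family}

\begin{proof}[Proof of Theorem \ref{thm:every} (1)]
By \eqref{eqn:second}, \eqref{eqn:a3}, and Lemma \ref{lem:weights} (2), for any $w\in C_c^\infty(\R)$,
\[
\sum_jw\left(\frac jH\right)\left(I_j-\PP(g,k+2j)\right)\ll_{w,\e}k^{1+\e}H^{\frac12}.
\]
Since $I_j\geq0$, a smooth majorant gives $\sum_{|j|\leq2H}I_j\ll_\e k^{1+\e}H$. The error terms in \eqref{eqn:first} therefore sum to $O_\e(k^\e H^3)$, and $H^3\leq kH^{1/2}$.
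\end{proof}

\begin{proposition}\label{prop:meansquare}
For every $g\in\BB_k$, we have $\sum_{|j|\leq\sqrt k}|\RR_j(g)|^2\ll k^{2.489}$.
\end{proposition}

\begin{proof}
Let $J=9\sqrt k$. The sets $\Sp_n$ with $n>J$ contribute negligibly, by Lemma \ref{lem:weights} (1) and \eqref{eqn:a3}. For $n\leq J$, the bounds \eqref{eqn:a1} and \eqref{eqn:cubic} and the Cauchy--Schwarz inequality give
\[
\left(\int_{\Sp_n}|a_g(\phi)|\,d\phi\right)^2\ll_\e k^{2+\e}\int_{\Sp_n}|\mu_g(\phi)|^2L(\hf,\phi)\,d\phi.
\]
By Lemma \ref{lem:weights} (3), it is enough to prove that
\begin{equation}\label{eqn:mixed}
\int_{|t_\phi|\leq J}|\mu_g(\phi)|^2L(\hf,\phi)\,d\phi\ll k^{0.4885}.
\end{equation}
We use four known bounds, due respectively to Blomer, Khan, and Young \cite{BKY13}, Humphries and Khan \cite{HK25b}, Jutila \cite{Jut04}, and Bourgain \cite{Bou17}; here $\phi$ is cuspidal:
\begin{gather*}
\|G\|_4^4\ll_\e k^{\frac13+\e},\qquad\|\phi\|_4\ll_\e T_\phi^{\frac3{152}+\e},\\
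\sum_{|t_\phi|\leq J}L(\hf,\phi)^{12}\ll_\e J^{4+\e},\qquad\zeta(\hf+it)\ll_\e(1+|t|)^{\frac{13}{84}+\e}.
\end{gather*}
Let $Z\coloneqq k^{0.155}$. By Bessel's inequality, the $\phi$ with $L(\frac12,\phi)\leq Z$ contribute at most $Z\|G\|_4^4\ll k^{0.4885}$ to \eqref{eqn:mixed}. As $\frac{13}{84}<0.155$, these include all of the Eisenstein series in question. For the remaining $\phi$, H\"older's inequality gives
\[
|\mu_g(\phi)|^2\leq\|\phi\|_4^2\|G\|_2^2\|G\|_4^2\ll_\e k^{\frac3{152}+\frac16+\e}.
\]
Their contribution is therefore $\ll_\e k^{\frac3{152}+\frac16+\e}Z^{-11}J^4\ll k^{0.482}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:every} (2)]
By Proposition \ref{prop:meansquare}, $|\RR_j(g)|>k^{1-1/400}$ for at most $O(k^{0.494})$ integers $|j|\leq\sqrt k$. If neither $j$ nor $j-1$ is among them and $|j|\leq k^{0.498}$, then \eqref{eqn:ER} gives $\EE(g,k+2j)\ll_\e k^{1-1/400}+k^{0.996+\e}$.
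\end{proof}

\section{The Variance of the Error Term}

Fix $j\in\Z$ and a nonnegative, nonzero $u\in C_c^\infty(0,\infty)$; implied constants may depend on both. Define a seminorm on functions on $X$ by
\[
N_K(\psi)^2\coloneqq\frac1K\sum_ku\left(\frac{k-1}K\right)\sum_{g\in\BB_k}L(1,\ad g)|\mu_g(\psi)|^2.
\]
Let $C_{0,0}^\infty(X)$ be the space of smooth functions of mean zero that decay rapidly at the cusp, along with their derivatives, and whose zeroth Fourier coefficient vanishes for all large $y$.

\begin{theorem}[Luo and Sarnak {\cite[Theorem 1]{LS04}}]\label{thm:LS}
There is a nonnegative Hermitian form $B$ on $C_{0,0}^\infty(X)$, independent of $u$, such that $N_K(\psi)^2\to B(\psi,\psi)\int u$ as $K\to\infty$. If $\phi$ is a Hecke--Maa\ss{} cusp form, then $B(\psi,\phi)$ is a fixed positive multiple of $L(\frac12,\phi)\langle\psi,\phi\rangle$.
\end{theorem}

Our observable $\Psi_j$ grows like $(\log y)^3$, so we must truncate it. Let $\alpha(y)$ be its zeroth Fourier coefficient. Fix a smooth nondecreasing function $\eta$ that is $0$ on $(0,1]$ and $1$ on $[2,\infty)$. For $Y\geq2$, let
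\[
\psi_Y(y)\coloneqq\alpha(y)\eta\left(\frac yY\right)-\kappa_Y\eta'\left(\frac yY\right),
\]
where $\kappa_Y\ll(\log Y)^3$ is chosen so that $\int_0^\infty\psi_Y(y)y^{-2}\,dy=0$. We view $\psi_Y$ as a function on $X$ by means of the standard fundamental domain. Then $\Psi_j-\psi_Y\in C_{0,0}^\infty(X)$.

\begin{lemma}\label{lem:tail}
For $K\geq Y\geq2$, we have $N_K(\psi_Y)\ll Y^{-1/2}(\log Y)^3$.
\end{lemma}

\begin{proof}
The transform $\widehat\psi_Y(s)\coloneqq\int_0^\infty\psi_Y(y)y^{-s-1}\,dy$ is holomorphic for $\Re(s)>0$ and vanishes at $s=1$. For $\frac14\leq\Re(s)\leq4$, integration by parts shows that it is $\ll_AY^{-\Re(s)}(\log Y)^3(1+|s|)^{-A}$. By Mellin inversion and \eqref{eqn:muE},
\[
kL(1,\ad g)\mu_g(\psi_Y)=\sum_{n=1}^\infty\lambda_g(n^2)W_k(n),
\]
where
\[
W_k(n)\coloneqq\frac{2\pi^2}{2\pi i}\int_{(2)}\widehat\psi_Y(s)\zeta(s)\frac{k\Gamma(k-1+s)}{\Gamma(k)}\frac{ds}{(4\pi n)^s}.
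\]
The integrand has no pole at $s=1$. The $i$-th derivative of $k\Gamma(k-1+s)/\Gamma(k)$ with respect to $k$ is $\ll_ik^{\Re(s)-i}(1+|s|)^i$. Moving the contour to $\Re(s)=\frac14$ or $4$, we obtain for real $k\asymp K$ that
\[
K^i\frac{\partial^i}{\partial k^i}W_k(n)\ll_iW(n)\coloneqq(\log Y)^3\min\left\{\left(\frac K{nY}\right)^{\frac14},\left(\frac K{nY}\right)^4\right\}.
\]

For smooth $h$ supported in a fixed compact subset of $(0,\infty)$, \cite[Corollary 8.2]{ILS00} gives
\[
\sum_{k\text{ even}}i^kh\left(\frac{k-1}K\right)J_{k-1}(x)\ll\frac K{\sqrt x}\left(1+\frac{K^2}x\right)^{-2}+\frac x{K^4},
\]
with an implied constant controlled by finitely many derivatives of $h$. Insert this into \eqref{eqn:Petersson}, using the trivial bound for Kloosterman sums with the first term and the Weil bound with the second. This gives
\[
\sum_kh\left(\frac{k-1}K\right)\sum_{g\in\BB_k}\frac{\lambda_g(m^2)\lambda_g(n^2)}{L(1,\ad g)}\ll K^2\delta_{m,n}+\frac{mn}K+\frac{(mn)^2}{K^3}.
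\]
On opening the square in $N_K(\psi_Y)^2$, we conclude that
\[
K^3N_K(\psi_Y)^2\ll K^2\sum_nW(n)^2+\frac1K\left(\sum_nnW(n)\right)^2+\frac1{K^3}\left(\sum_nn^2W(n)\right)^2\ll\frac{K^3(\log Y)^6}Y.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:variance}]
Let $B_Y\coloneqq B(\Psi_j-\psi_Y,\Psi_j-\psi_Y)$. By Theorem \ref{thm:LS} and Lemma \ref{lem:tail}, the upper and lower limits of $N_K(\Psi_j)$ as $K\to\infty$ both equal
\[
\left(B_Y\int u\right)^{\frac12}+O\left(Y^{-\frac12}(\log Y)^3\right).
\]
Letting $Y\to\infty$ shows that $B_Y$ has a finite limit $B_\infty$ and that $N_K(\Psi_j)^2\to B_\infty\int u$.

Infinitely many cusp forms $\phi\in\Sp$ have $L(\frac12,\phi)>0$ \cite{Mot92}, so we may choose one with $p_j(\frac14+t_\phi^2)\neq0$. Then $\langle\Psi_j,\phi\rangle\neq0$ by \eqref{eqn:Psiphi}, while $\langle\psi_Y,\phi\rangle=0$. Theorem \ref{thm:LS} and the Cauchy--Schwarz inequality for $B$ give $B_Y\geq|\langle\Psi_j,\phi\rangle|^2B(\phi,\phi)>0$ for every $Y$. Hence $B_\infty>0$.

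For fixed $j$, \eqref{eqn:ER}, \eqref{eqn:a3}, and \eqref{eqn:Rmu} give
\[
\EE(g,k+2j)=\pi^{-3}kL(1,\ad g)\mu_g(\Psi_j)+O_\e(k^\e).
\]
Letting $u(x)$ approximate $x^2\mathbf 1_{[1,2]}(x)$ from above and below yields the asymptotic formula, with $c_j=7B_\infty/(3\pi^6)$. The last two assertions of the theorem follow from Chebyshev's inequality and from $\sum_{g\in\BB_k}L(1,\ad g)^{-1}\asymp k$ respectively.
\end{proof}

\end{document}
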